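\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\newcommand{\+}{\nobreakdash-}
\renewcommand{\:}{\colon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\larrow}{\longleftarrow}
\newcommand{\ot}{\otimes}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathsf C}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}

\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\red}{\mathrm{red}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
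\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cotorsion modules in Krull dimension one]
{Divisibility of Ext modules \\ and cotorsion modules
in Krull dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Positselski proved that the cotorsion modules over a one-dimensional
Noetherian commutative ring are exactly the extensions of products of
contramodules, taken over the maximal ideals, by divisible modules.
 The reduced ones form an abelian category, equivalent to the product
of the categories of contramodules.
 We give a short self-contained proof, with zero-divisors allowed,
which uses neither completions nor derived categories.
 Its main step is a two-line criterion for an element of the ring
to act surjectively on an Ext module.
 In degree zero, the criterion shows that divisible modules are
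cotorsion; in degree one, it does the same for contramodules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A module $C$ over a commutative ring $R$ is \emph{cotorsion} when
$\Ext^1_R(F,C)$ vanishes for all flat modules~$F$.
 It is an \emph{$s$\+contramodule}, for a given $s\in R$, when both
$\Hom_R(R[s^{-1}],C)$ and $\Ext^1_R(R[s^{-1}],C)$ vanish; and it is
an \emph{$I$\+contramodule}, for an ideal $I\subset R$, when this
holds for all $s\in I$.
 For abelian groups, the two notions are related by a theorem going
back to Harrison~\cite{Harr} and Nunke~\cite{Nun}: a cotorsion group
is the direct sum of a divisible group and a product of
$p$\+contramodules over the primes~$p$.

 The main result of Positselski's paper~\cite{Pcta} carries this
description over to an arbitrary Noetherian ring $R$ of Krull
dimension~$\le1$.
 Split $\Spec R$ into a set $P_0$ of minimal primes and a set $P_1$
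of maximal ideals, and let $S$ consist of the elements lying in no
prime from~$P_0$.
 Then \emph{an $R$\+module $C$ is cotorsion if and only if\/
$\Ext^1_R(S^{-1}R,C)=0$, and if and only if there is an exact sequence
$$
 0\rarrow D\rarrow C\rarrow\prod\nolimits_{\m\in P_1}C_\m\rarrow0
$$
with an $S$\+divisible module $D$ and\/ $\m$\+contramodules $C_\m$}.
 The sequence is unique and functorial, and the $S$\+reduced cotorsion
modules form an abelian category equivalent to the product of
the categories of $\m$\+contramodules
\cite[Theorems~13.8--13.9 and Corollaries~13.12--13.13]{Pcta}.
 We reprove all these assertions, under the same hypotheses, as
Theorems~\ref{divisible-thm}, \ref{reduced-thm}, and~\ref{main-thm}.

 The original proof has two substantial ingredients.
 One is a direct sum decomposition of the complex $R\rarrow S^{-1}R$
in the derived category~\cite[Theorem~13.2]{Pcta}.
 The other is the theorem that $\m$\+contramodules are
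cotorsion~\cite[Theorem~9.3]{Pcta}, which is obtained by constructing
the reflector onto contramodules, comparing it with the adic
completion, and controlling the $\varprojlim^1$ term.
 The closest later work is that of Bazzoni and Positselski~\cite{BP},
who treat the wider class of $S$\+almost perfect rings (for earlier
results on almost perfect rings, see~\cite{BS,FS}).
 They also work with the complex $R\rarrow S^{-1}R$ and with
the relative cotorsion property of contramodules.
 To handle divisible modules, they first bound the projective dimension
of $S^{-1}R$ and then apply a theorem of Angeleri H\"ugel, Herbera,
and Trlifaj~\cite{AHT}.
 Positselski and Sl\'avik~\cite{PS} take another route, generating
the weakly cotorsion modules from simpler ones by a list of operations;
the bound on the projective dimension is among their hypotheses.

 None of this is needed below.
 We start from the fact that, for $s\in S$, the kernel and the cokernel
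of $s\:C\rarrow C$ are modules over the Artinian ring $R/sR$, and
so are cotorsion for any~$C$.
 Let $F$ be flat.
 It follows at once that $\Ext^1_R(F,C)$ is $s$\+divisible, which
forces it to vanish if $C$ is an $s$\+contramodule.
 It follows equally quickly that $\Hom_R(F,D)$ is $S$\+divisible
whenever $D$ is, so Zorn's lemma extends any map $F\rarrow D$
to~$S^{-1}F$; this makes $D$ cotorsion.
 Finally, the product decomposition is obtained by applying
$\Hom_R({-},C)$ to the two maps
$$
 R\rarrow\prod\nolimits_{\m\in P_1}R_\m
 \larrow\bigoplus\nolimits_{\m\in P_1}R_\m.
$$
 Zero-divisors require no separate treatment, and the bound on
the projective dimension comes out as a corollary.
 The argument with $\Ext^1$ also gives a common short proof of
the three general theorems on contramodules
\cite[Theorems~5.1, 9.3, and~9.5]{Pcta}.

 Only the proofs are offered as new, and several of their components
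have a history.
 The lemmas of Section~\ref{prelim-secn} are standard.
 Showing that an Ext module vanishes because it is a divisible
contramodule is a use of the contramodule, or derived, Nakayama lemma,
as in~\cite[Section~B.2]{Pweak}; see also~\cite[Tag~091N]{Stacks}.
 Transfinite chains of multiplicative subsets are familiar from
the theory of divisible modules~\cite{Ham,Lee,AHT}.
 The modules $\Hom_R(R_\m,C)$ occur as the factors of product
decompositions in~\cite[Section~4]{BP}, where it is also observed,
for a uniqueness proof, that $S$ acts invertibly on the quotient of
such a product by the direct sum.
 We assume only the long exact sequences of Ext and textbook
commutative algebra.

\Section{Flat Modules and $s$-Contramodules}
\label{prelim-secn}

 Rings are commutative and unital, and the zero ring counts as Artinian.
 For an $R$\+module $M$ and $s\in R$, we write ${}_sM$ for the kernel
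of $s\:M\rarrow M$, and call $M$ \emph{$s$\+divisible} if $sM=M$.

\begin{lem} \label{flat-lem}
\textup{(a)} Flat modules over an Artinian ring are projective. \par
\textup{(b)} For a ring homomorphism $R\rarrow A$, a flat $R$\+module
$F$, and an $A$\+module $N$, one has\/
$\Ext^i_R(F,N)\simeq\Ext^i_A(A\ot_RF,\,N)$ for all\/ $i\ge0$.
 In particular, if $A$ is Artinian, then $N$ is a cotorsion
$R$\+module. \par
\textup{(c)} If $F$ is flat and $C$ is cotorsion, then\/
$\Ext^i_R(F,C)=0$ for all\/ $i\ge1$.
 Cotorsion modules are closed under products, extensions, and cokernels
of injective maps.
\end{lem}

\begin{proof}
 Part~(a): we may assume that the ring is local, with a nilpotent
maximal ideal~$\n$.
 For a flat module $G$, lift a basis of $G/\n G$ to get a map
$L\rarrow G$ from a free module.
 Its cokernel $X$ satisfies $X=\n X$, so $X=0$.
 By the flatness of $G$, its kernel then satisfies the same equation,
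and vanishes too.

 Part~(b): since $F$ is flat, $A\ot_R{-}$ takes a projective resolution
of $F$ to a projective resolution of the flat $A$\+module $A\ot_RF$.
 For the second claim, use~(a).

 Part~(c): the syzygies of a flat module are flat, which gives
the first claim by dimension shifting.
 The second one follows from the long exact sequence and the fact that
$\Ext^1_R(F,{-})$ preserves products.
\end{proof}

 For a fixed $s\in R$, let $\phi_C$ denote the endomorphism
$$
 (b_n)_{n\ge0}\longmapsto(b_n-sb_{n+1})_{n\ge0}
$$
of the module $\prod_{n\ge0}C$ (cf.~\cite[Lemma~2.1]{Pcta}).

\begin{lem} \label{contra-lem}
\textup{(a)} An $R$\+module $C$ is an $s$\+contramodule exactly when
$\phi_C$ is bijective. \par
\textup{(b)} The kernel and the cokernel of a morphism of
$s$\+contramodules are $s$\+contramodules.
 So is\/ $\Ext^i_R(F,C)$, for any $s$\+contramodule $C$, any module
$F$, and\/ $i\ge0$. \par
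\textup{(c)} An $s$\+contramodule has no nonzero $s$\+divisible
submodules. \par
\textup{(d)} The element\/ $1-s$ acts invertibly on any
$s$\+contramodule.
\end{lem}

\begin{proof}
 Part~(a): multiplication by $1-sx$ on $R[x]$ is injective with
cokernel $R[s^{-1}]$.
 Applying $\Hom_R({-},C)$ to this free resolution gives the map~$\phi_C$.

 Part~(b): the functor $\prod_{n\ge0}$ is exact and $\phi$~is natural,
so the bijectivity of~$\phi$ passes to kernels and cokernels.
 The functor $\Ext^i_R(F,{-})$ is $R$\+linear and preserves products,
so it takes $\phi_C$ to the map~$\phi$ for the module $\Ext^i_R(F,C)$.

 Part~(c): an element $b_0$ of an $s$\+divisible submodule begins
a sequence with $b_n=sb_{n+1}$ for all~$n$, and this sequence lies in
$\ker\phi_C=0$.

 Part~(d): the automorphism $\phi_C$ commutes with the shift of
sequences.
 Hence it restricts to an automorphism of the module of constant
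sequences, where it acts as $1-s$.
\end{proof}

\Section{Divisibility of Ext Modules}

 In this section the ring $R$ is arbitrary.
 Both cotorsion theorems of this paper rest on the following
observation.

\begin{lem} \label{division-lem}
 Let $F$ and $C$ be $R$\+modules, $s\in R$, and\/ $i\ge0$.
 If
$$
 \Ext^{i+1}_R(F,\,{}_sC)=0=\Ext^i_R(F,\,C/sC),
$$
then the module\/ $\Ext^i_R(F,C)$ is $s$\+divisible.
\end{lem}

\begin{proof}
 Factor multiplication by~$s$ as $C\rarrow sC\rarrow C$.
 The cokernels of the two induced maps on $\Ext^i_R(F,{-})$ embed into
$\Ext^{i+1}_R(F,{}_sC)$ and $\Ext^i_R(F,C/sC)$, respectively.
\end{proof}

 Part~(a) of the next theorem is~\cite[Theorem~9.5]{Pcta}; for
the corresponding results on complete modules, see~\cite{BF}
and~\cite[Theorem~3.1]{Sch}.
 For rings of Krull dimension~$1$ we will need only part~(a)
with $n=1$.

\begin{thm} \label{vanishing-thm}
 Let $I=(s_1,\dotsc,s_n)$ be an ideal in $R$, let $C$ be
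an $s_j$\+contramodule for each~$j$, and let $F$ be a flat
$R$\+module. \par
\textup{(a)} If $F/IF$ is projective over $R/I$, then\/
$\Ext^i_R(F,C)=0$ for all\/ $i\ge1$. \par
\textup{(b)} If $F/IF=0$, then\/ $\Ext^i_R(F,C)=0$ for all\/ $i\ge0$.
\end{thm}

\begin{proof}
 Put $k=1$ in case~(a) and $k=0$ in case~(b).
 We use induction on~$n$, for all rings at once; for $n=0$ there is
nothing to prove.
 Set $s=s_1$, and let $N$ be either ${}_sC$ or $C/sC$.
 By Lemma~\ref{contra-lem}(a--b), $N$ is an $R/sR$\+module and
a contramodule for the images of $s_2$,~\dots,~$s_n$.
 Lemma~\ref{flat-lem}(b) and the induction hypothesis give
$$
 \Ext^i_R(F,N)\simeq\Ext^i_{R/sR}(F/sF,\,N)=0
 \qquad\text{for all $i\ge k$}.
$$
 By Lemma~\ref{division-lem}, the module $\Ext^i_R(F,C)$ is
$s$\+divisible for $i\ge k$.
 It is also an $s$\+contramodule, so it is zero, by
Lemma~\ref{contra-lem}(b--c).
\end{proof}

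 We record two special cases, which are~\cite[Theorems~5.1
and~9.3]{Pcta}.

\begin{cor} \label{general-cor}
\textup{(a)} A module which is an $s$\+contramodule for each~$s$ in
a set of generators of an ideal $I$ is an $I$\+contramodule. \par
\textup{(b)} If\/ $\m$ is a finitely generated maximal ideal, then all\/
$\m$\+contramodules are cotorsion.
\end{cor}

\begin{proof}
 Part~(a): any $r\in I$ lies in an ideal spanned by finitely many of
the generators; apply Theorem~\ref{vanishing-thm}(b) to this ideal and
$F=R[r^{-1}]$.
 Part~(b) is Theorem~\ref{vanishing-thm}(a), since $R/\m$ is a field.
\end{proof}

\Section{$S$-Divisible Modules}
\label{divisible-secn}

 From now on, $R$ is Noetherian of Krull dimension~$\le1$, and we fix
a partition $\Spec R=P_0\sqcup P_1$ such that the primes in $P_0$
are minimal and those in $P_1$ are maximal.
 A prime having both properties may be put in either part.
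 Set
$$
 S=R\setminus\bigcup\nolimits_{\q\in P_0}\q
 \qquad\text{and}\qquad Q=S^{-1}R.
$$
 The set $P_0$ is finite, so by prime avoidance a prime ideal meets $S$
exactly when it belongs to~$P_1$.
 Therefore, \emph{the rings $Q$ and $R/sR$, \,$s\in S$, are Artinian}.

 A module is \emph{$S$\+divisible} if it is $s$\+divisible for all
$s\in S$, and \emph{$S$\+reduced} if zero is its only $S$\+divisible
submodule.
 We write $C_\div$ for the sum of the $S$\+divisible submodules of~$C$.
 It is $S$\+divisible, and $C_\red=C/C_\div$ is $S$\+reduced, because
$S$\+divisibility is preserved by extensions.

\begin{thm} \label{divisible-thm}
 Let $D$ be an $S$\+divisible $R$\+module. \par
\textup{(a)} Every morphism $g\:G\rarrow D$ from a flat module $G$
factors through the localization map $G\rarrow S^{-1}G$.
 In particular, $D$ is a quotient of a $Q$\+module. \par
\textup{(b)} The module $D$ is cotorsion.
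\end{thm}

\begin{proof}
 Part~(a): consider the pairs $(T,h)$, where $T\subset S$ is
a multiplicative subset and $h\:T^{-1}G\rarrow D$ extends~$g$; one
such pair is $(\{1\},g)$.
 Order them by inclusion of subsets and extension of maps.
 Localization at the union of a chain is the inductive limit of
the localizations, so Zorn's lemma provides a maximal pair $(T,h)$.

 Let $s\in S$, and put $H=T^{-1}G$.
 This module is flat, so $\Ext^1_R(H,{}_sD)=0$ by
Lemma~\ref{flat-lem}(b) for $A=R/sR$.
 As $D/sD=0$, Lemma~\ref{division-lem} with $i=0$ shows that
$\Hom_R(H,D)$ is $s$\+divisible.
 Choose maps $h_n\:H\rarrow D$ with $h_0=h$ and $h_n=sh_{n+1}$.
 Together they extend~$h$ to
$$
 H[s^{-1}]=\varinjlim\,
 (H\overset s\rarrow H\overset s\rarrow H\rarrow\dotsb).
$$
 By maximality, $s\in T$.
 Thus $T=S$.
 For the last claim, take for~$g$ a surjection from a free module.

 Part~(b): let $F$ be flat, and choose an exact sequence
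$0\rarrow G\rarrow L\rarrow F\rarrow0$ with $L$ free; then $G$ is flat.
 We have to extend a given map $g\:G\rarrow D$ to~$L$.
 By part~(a), $g$~extends to $S^{-1}G$.
 The $Q$\+module $S^{-1}F$ is projective by Lemma~\ref{flat-lem}(a),
so $S^{-1}G$ is a direct summand of $S^{-1}L$, and the map extends
further to $S^{-1}L$.
 Compose it with $L\rarrow S^{-1}L$.
\end{proof}

\Section{Products over the Maximal Ideals}

 Following~\cite{PMat,BP}, we call $C$ an \emph{$S$\+contramodule} if
$\Hom_R(Q,C)=0=\Ext^1_R(Q,C)$.
 The first lemma describes maps that an $S$\+contramodule cannot
distinguish from isomorphisms.

\begin{lem} \label{inversion-lem}
 Let $C$ be an $S$\+contramodule. \par
\textup{(a)} One has\/ $\Hom_R(V,C)=0=\Ext^1_R(V,C)$ for every
$Q$\+module~$V$. \par
\textup{(b)} Suppose that a morphism $f\:A\rarrow B$ induces
isomorphisms ${}_sA\simeq{}_sB$ and $A/sA\simeq B/sB$ for all $s\in S$.
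 Then\/ $\Hom_R(B,C)\rarrow\Hom_R(A,C)$ is bijective.
\end{lem}

\begin{proof}
 Part~(a): write $V=W/V'$, where $W$ is a free $Q$\+module.
 Then $\Hom_R(V,C)\subset\Hom_R(W,C)=0$.
 For the same reason $\Hom_R(V',C)=0$, so $\Ext^1_R(V,C)$ embeds into
$\Ext^1_R(W,C)=0$.

 Part~(b): the complex
$$
 0\rarrow A\xrightarrow{\ (s,\,f)\ }A\oplus B
 \xrightarrow{\ (f,\,-s)\ }B\rarrow0
$$
is, up to signs, the cone of $f\:(A\overset s\to A)\rarrow
(B\overset s\to B)$, so it is exact by hypothesis.
 It is also the cone of~$s$ acting on the complex $A\overset f\to B$.
 Hence every $s\in S$ acts bijectively on $\ker f$ and $\coker f$, that
is, these are $Q$\+modules.
 By part~(a) applied to $\coker f$ and to $\ker f$, respectively,
both maps $\Hom_R(B,C)\rarrow\Hom_R(\im f,C)\rarrow\Hom_R(A,C)$
are bijective.
\end{proof}

\begin{thm} \label{product-thm}
 For any $S$\+contramodule $C$, there is a natural isomorphism
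$$
 C\simeq\prod\nolimits_{\m\in P_1}\Hom_R(R_\m,C),
$$
and the factor\/ $\Hom_R(R_\m,C)$ is an\/ $\m$\+contramodule.
\end{thm}

\begin{proof}
 Put $\Sigma=\bigoplus_{\m\in P_1}R_\m$ and
$\Pi=\prod_{\m\in P_1}R_\m$.
 An element $s\in S$ lies in finitely many primes, all belonging
to~$P_1$, and is a unit in the remaining factors~$R_\m$.
 Hence
$$
 {}_s\Sigma={}_s\Pi=\bigoplus\nolimits_{\m\ni s}({}_sR)_\m
 \qquad\text{and}\qquad
 \Sigma/s\Sigma=\Pi/s\Pi=\bigoplus\nolimits_{\m\ni s}(R/sR)_\m.
$$
 The Artinian ring $R/sR$ is the product of its localizations, so
$N\simeq\bigoplus_{\m\ni s}N_\m$ for any $R/sR$\+module $N$, in
particular for ${}_sR$ and $R/sR$.
 Thus Lemma~\ref{inversion-lem}(b) applies to both maps
$R\rarrow\Pi\larrow\Sigma$, and
$$
 C=\Hom_R(R,C)\simeq\Hom_R(\Pi,C)\simeq\Hom_R(\Sigma,C)
 =\prod\nolimits_{\m\in P_1}\Hom_R(R_\m,C).
$$

 The $R_\m$\+module $B=\Hom_R(R_\m,C)$ is a direct summand of $C$,
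hence an $S$\+contramodule.
 Let $r\in\m$, and put $V=R_\m[r^{-1}]$.
 For $s\in S$, the ring $R_\m/sR_\m$ is zero or Artinian local, so
a power of~$r$ lies in $sR_\m$ and $s$~is invertible in~$V$.
 Thus $V$ is a $Q$\+module.
 The flat $R$\+modules $R[r^{-1}]$ and $V$ both have the localization
$V$ at~$\m$, so Lemma~\ref{flat-lem}(b) gives
$$
 \Ext^i_R(R[r^{-1}],B)\simeq\Ext^i_{R_\m}(V,B)\simeq\Ext^i_R(V,B).
$$
 The last module vanishes for $i=0$, $1$ by
Lemma~\ref{inversion-lem}(a).
\end{proof}

 In the opposite direction, we have the following lemma.

\begin{lem} \label{converse-lem}
 Let $C=\prod_{\m\in P_1}C_\m$, where each $C_\m$ is
an\/ $\m$\+contramodule. \par
\textup{(a)} The module $C$ is $S$\+reduced and cotorsion. \par
\textup{(b)} For each\/ $\n\in P_1$, evaluation at\/~$1$ maps\/
$\Hom_R(R_\n,C)$ isomorphically onto the factor $C_\n\subset C$.
\end{lem}

\begin{proof}
 Part~(a): both properties pass to products, so consider a single
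factor $C_\m$ and pick $s\in S\cap\m$.
 Then $C_\m$ is $S$\+reduced by Lemma~\ref{contra-lem}(c).
 It is cotorsion by Theorem~\ref{vanishing-thm}(a) for $I=sR$, because
flat $R/sR$\+modules are projective.

 Part~(b): for $\m\ne\n$, pick $r\in\m\setminus\n$.
 The module $R_\n$ is $r$\+divisible, so $\Hom_R(R_\n,C_\m)=0$ by
Lemma~\ref{contra-lem}(c).
 On the other hand, every $r\in R\setminus\n$ divides an element
$1-x$ with $x\in\n$, and so acts invertibly on $C_\n$ by
Lemma~\ref{contra-lem}(d).
 Thus $C_\n$ is an $R_\n$\+module and $\Hom_R(R_\n,C_\n)=C_\n$.
\end{proof}

\Section{Cotorsion Modules in Krull Dimension~$1$}
\label{main-secn}

 It remains to put the pieces together.
 Write $R\modl$ for the category of $R$\+modules, and
$R\modl_{\m\ctra}$ and $\C_R$ for its full subcategories of
$\m$\+contramodules and of $S$\+reduced cotorsion modules.

\begin{thm} \label{reduced-thm}
\textup{(a)} The objects of\/ $\C_R$ are exactly
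the $S$\+contramodules. \par
\textup{(b)} The functors $(C_\m)_\m\longmapsto\prod_\m C_\m$ and
$C\longmapsto(\Hom_R(R_\m,C))_\m$ are mutually inverse equivalences
between\/ $\prod_{\m\in P_1}R\modl_{\m\ctra}$ and\/~$\C_R$. \par
\textup{(c)} Kernels, cokernels, extensions, and products formed in
$R\modl$ preserve\/~$\C_R$.
 So\/ $\C_R$ is abelian and its inclusion into $R\modl$ is exact.
\end{thm}

\begin{proof}
 Part~(a): the module $Q$ is flat and $S$\+divisible, so any object of
$\C_R$ is an $S$\+contramodule.
 The converse follows from Theorem~\ref{product-thm} and
Lemma~\ref{converse-lem}(a).

 Part~(b): the same results show that the two functors take values
in the stated categories.
 Their compositions are naturally isomorphic to the identity functors
by Theorem~\ref{product-thm} and Lemma~\ref{converse-lem}(b).

 Part~(c): closure under extensions and products is clear from~(a).
 By~(b), any morphism in $\C_R$ is isomorphic to a product of
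morphisms $f_\m$ of $\m$\+contramodules.
 Its kernel and cokernel are $\prod_\m\ker f_\m$ and
$\prod_\m\coker f_\m$, which lie in $\C_R$ by
Lemma~\ref{contra-lem}(b) and part~(b).
\end{proof}

\begin{thm} \label{main-thm}
 For an $R$\+module $C$, the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $C$ is cotorsion;
\item $\Ext^1_R(Q,C)=0$;
\item there is an exact sequence\/
$0\rarrow D\rarrow C\rarrow\prod_{\m\in P_1}C_\m\rarrow0$
in which $D$ is $S$\+divisible and each $C_\m$ is
an\/ $\m$\+contramodule;
\item $C_\red$ is cotorsion.
\end{enumerate}
 In~\textup{(iii)}, one necessarily has $D=C_\div$ and
$C_\m\simeq\Hom_R(R_\m,C_\red)$.
 The sequence and the product decomposition are unique and functorial
in~$C$.
\end{thm}

\begin{proof}
 (i)~$\Longrightarrow$~(ii): the module $Q$ is flat.

 (ii)~$\Longrightarrow$~(iii): by Theorem~\ref{divisible-thm}(b) and
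Lemma~\ref{flat-lem}(c), we have $\Ext^2_R(Q,C_\div)=0$.
 Hence $\Ext^1_R(Q,C_\red)=0$.
 Also $\Hom_R(Q,C_\red)=0$, since $Q$ is $S$\+divisible.
 Now apply Theorem~\ref{product-thm} to~$C_\red$.

 (iii)~$\Longrightarrow$~(iv): by Lemma~\ref{converse-lem}(a),
the module $C/D$ is $S$\+reduced and cotorsion.
 The first property gives $D=C_\div$, so $C_\red=C/D$ is cotorsion.

 (iv)~$\Longrightarrow$~(i): $C$ is an extension of $C_\red$ by
$C_\div$, and the latter module is cotorsion by
Theorem~\ref{divisible-thm}(b).

 We have just seen that the sequence in~(iii) is the functorial sequence
$0\rarrow C_\div\rarrow C\rarrow C_\red\rarrow0$.
 The assertions about the product decomposition of $C_\red$ follow from
Theorem~\ref{reduced-thm}(b).
\end{proof}

 We can now recover~\cite[Corollary~13.7(a) and Theorem~13.9(a)]{Pcta},
together with the one-dimensional case of the Raynaud--Gruson
bound~\cite{RG}.

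\begin{cor}
 Every quotient of a cotorsion $R$\+module is cotorsion.
 Every flat $R$\+module, and in particular $Q$, has projective
dimension at most\/~$1$.
\end{cor}

\begin{proof}
 Let $B$ be a quotient of a cotorsion module $C$, and let $N$ be
the kernel of $C\rarrow B_\red$.
 The exact sequence
$$
 0=\Hom_R(Q,B_\red)\rarrow\Ext^1_R(Q,N)\rarrow\Ext^1_R(Q,C)=0
$$
and Theorem~\ref{main-thm} show that $N$ is cotorsion.
 Then so is $B_\red=C/N$, by Lemma~\ref{flat-lem}(c), and so is $B$,
by Theorem~\ref{main-thm} again.
 Finally, embedding any module $M$ into an injective module $E$, we get
$\Ext^2_R(F,M)\simeq\Ext^1_R(F,E/M)=0$ for all flat~$F$.
\end{proof}

\begin{ex}
 Take $R=\Z$ and $P_0=\{(0)\}$, so that $Q=\Q$.
 By Corollary~\ref{general-cor}(a), the $(p)$\+contramodules are
the same as the $p$\+contramodules.
 Divisible groups are injective, so the sequence in
Theorem~\ref{main-thm}(iii) splits.
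 We obtain the description of cotorsion abelian groups with which
we began, and Theorem~\ref{reduced-thm} describes the abelian category
of the reduced ones \cite[Corollaries~12.10--12.11]{Pcta}.
\end{ex}

\begin{rem}
 Sections~\ref{divisible-secn}--\ref{main-secn} use only two properties
of the rings $Q$ and $R/sR$: their flat modules are projective, and
they are finite products of local rings with nil maximal ideals.
 Commutative perfect rings have both properties~\cite{Bas}.
 So the same proofs apply to any commutative ring $R$ with
a multiplicative subset $S$ for which $S^{-1}R$ and all the rings
$R/sR$, \,$s\in S$, are perfect, if one takes for $P_1$ the set of
primes meeting~$S$.
 These are the $S$\+almost perfect rings;
compare~\cite[Corollary~6.15 and Theorem~7.9]{BP}.
\end{rem}

\bigskip
\end{document}
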